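\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\mft{\mathfrak{t}}
\def\ba{\mathbf{a}}
\def\bu{\mathbf{u}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\rel{\rho_p^{\mathrm{el}}}
\def\rcp{\rho_p^{\mathrm{cp}}}
\DeclareMathOperator{\ord}{ord}
\begin{document}

\begin{center}
{\LARGE\bf Signs and denominators of\\[4pt] automorphic forms for triangle groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Hauptmodul of a hyperbolic triangle group has an expansion with rational coefficients at each corner of the triangle. We prove that at an elliptic fixed-point these coefficients, suitably normalized, are positive for every triangle group. We also find the exact exponential rate at which a prime $p$ enters the denominators: at a cusp for every $p\ge5$, and at an elliptic fixed-point for every odd $p$ prime to the orders of the elliptic elements. This proves a positivity conjecture of Doran, Gannon, Movasati and Shokri and corrects two of their conjectures on denominators. It also extends the integrality criterion of Movasati and Shokri to small primes, and proves Leo's conjecture on the first appearance of a prime for Hecke groups.
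\end{abstract}

{\tiny
\tableofcontents
}

\section{Introduction}

Schwarz showed that a ratio of two hypergeometric functions maps a half-plane onto a triangle of circular arcs. When the angles are $\pi/m_1,\pi/m_2,\pi/m_3$ and the triangle is hyperbolic, the inverse map $J$ generates the field of automorphic functions of the corresponding triangle group. After a rescaling of the local coordinate, its expansions at the corners have rational coefficients. These were studied for Hecke groups by Lehner \cite{Leh}, Raleigh \cite{Ral}, Akiyama \cite{Aki} and Leo \cite{Leo}, and for other triangle groups by Wolfart \cite{Wol} and Harmer \cite{Har}.

Doran, Gannon, Movasati and Shokri \cite[Theorem 1]{DGMS} determine the three expansions by a differential equation. That description does not show the signs or the denominators of the coefficients, and Section 5 of \cite{DGMS} collects conjectures about them. The first of these says that for a non-arithmetic group infinitely many primes occur in the denominators at the cusp. It was proved by Movasati and Shokri \cite{MS}, whose paper is the closest earlier work. They decide which primes $p>2m_1m_2$ occur, and state that they expect the same answer for all $p\nmid 2m_1m_2$. Integrality at almost all primes is treated for general hypergeometric equations by Delaygue, Rivoal and Roques \cite{DRR}. For congruences of Taylor coefficients of classical modular forms at CM points, see Larson and Smith \cite{LS}. To our knowledge the other conjectures in \cite{DGMS} have remained open.

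We sharpen Theorem 1 of \cite{DGMS} in three ways.
\begin{itemize}
\item[(i)] At an elliptic fixed-point all coefficients are positive (Theorem \ref{positive}). Conjecture 2 of \cite{DGMS} predicts this for the arithmetic groups with a cusp. We prove it for every hyperbolic triangle group, with or without cusps.
\item[(ii)] The same conjecture predicts bounded denominators after a certain factorial rescaling. This fails already for the modular group, and we prove a corrected version for all groups (Theorem \ref{hurwitz}). Theorem \ref{elliptic} gives the exact growth of the denominators at each odd prime dividing no finite $m_i$.
\item[(iii)] At a cusp we prove the criterion expected in \cite{MS}, locate the first non-integral coefficient, and compute the growth of the denominators at every prime $p\ge5$ (Theorems \ref{cusp} and \ref{bad}). The growth is exponential, whereas \cite{DGMS} conjectures it to be subexponential. For Hecke groups a prime first appears at an index $p^k-1$, as Leo conjectured, and we identify $k$.
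\end{itemize}
We do not determine the growth rate at a cusp for $p=2$ or in certain cases with $p=3$. At an elliptic fixed-point we obtain only an upper bound when $p=2$ or $p$ divides some $m_i$.

Positivity is reduced to that of a weight four form, which we write as a Poincar\'e series and estimate by packing discs, in the manner of Ford circles. At elliptic fixed-points the $p$-adic argument counts multiples of $p^j$ in Pochhammer symbols, as in Dwork \cite{Dw}, Christol \cite{Chr} and Franc--Gannon--Mason \cite{FGM}. At the cusp we follow \cite{MS} in combining Dwork's congruence with the first two coefficients of the Schwarz map. Small primes require Dwork's congruence to one more order, with control of its dependence on the parameters.

The paper is organized as follows. Section 2 fixes the normalizations. Sections 3 and 4 state the results at elliptic fixed-points and at cusps. All proofs are in Section 5, and Appendix A lists the classical formulas they use.

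We use the following notation throughout.
\begin{itemize}
\item $\mft=(m_1,m_2,m_3)$: the type of the group, with $v_i=1/m_i$;
\item $\ord$: the $p$-adic valuation, with $\ord p=1$;
\item $s_p(n)$: the sum of the digits of $n$ in base $p$;
\item $(y)_n=y(y+1)\cdots(y+n-1)$, and $F={}_2F_1$.
\end{itemize}

\section{Background}

\subsection{The Hauptmodul}
Let $2\le m_i\le\infty$ and $v_1+v_2+v_3<1$. We do not order the $m_i$. Take a hyperbolic triangle with corners $\zeta_i$ and angles $\pi v_i$. The triangle group consists of the products of an even number of reflections in its sides. Its Hauptmodul $J$ is normalized by $J(\zeta_1)=1$, $J(\zeta_2)=0$, $J(\zeta_3)=\infty$.

Suppose $m_1<\infty$, and let $w$ be a coordinate on the unit disc with $\zeta_1$ at $w=0$. There is a unique constant multiple $t$ of $w^{m_1}$ for which
\begin{equation}\label{an}
x:=J-1=\sum_{n\ge1}a_nt^n,\qquad a_1=1.
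\end{equation}
With a dot for $t\,d/dt$, the Schwarzian equation \cite[Theorem 1 and Appendix B]{DGMS} reads
\begin{gather}\label{schw}
3\ddot x^2-2\dot x\,\dddot x-v_1^2\dot x^2=Q(x)\,\dot x^4,\\
Q(x)=\frac{1-v_1^2}{x^2}+\frac{1-v_2^2}{(1+x)^2}+\frac{v_1^2+v_2^2-v_3^2-1}{x(1+x)}.\notag
\end{gather}
In particular $a_2=(1-v_1^2-v_2^2+v_3^2)/(2-2v_1^2)$.

If $m_3=\infty$, there is likewise a unique multiple $q$ of the local parameter at the cusp $\zeta_3$ for which $J=q^{-1}+\sum_{n\ge0}c_nq^n$. With $\gamma_\pm=v_1^2\pm v_2^2$,
\begin{equation}\label{c01}
c_0=(1-\gamma_-)/2,\qquad c_1=(5-2\gamma_+-3\gamma_-^2)/64 .
\end{equation}
Our $t$ and $q$ are the $\widetilde q_1$ and $\widetilde q_3$ of \cite{DGMS}. Permuting the $m_i$ gives the expansions at the other corners. For instance, the coefficient $b_n$ of \cite{DGMS} at an elliptic $\zeta_2$ is $(-1)^{n-1}a_n$ for the type $(m_2,m_1,m_3)$.

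\subsection{Growth of denominators}
For a prime $p$ put
$$\rel=\limsup_{n\to\infty}\frac{\max(0,-\ord a_n)}{n},\qquad
\rcp=\limsup_{n\to\infty}\frac{\max(0,-\ord c_n)}{n}.$$
Call $p$ \emph{good} if it is odd and divides no finite $m_i$.

For $y\in\Z_p$ let $[y]_k$ be the least nonnegative residue of $-y$ modulo $p^k$, and let $y^{(k)}=(y+[y]_k)/p^k$ be the $k$th Dwork shift of $y$. Then $(1-y)^{(k)}=1-y^{(k)}$. If $y$ is rational and $0<y<1$, then $y^{(k)}$ is the $p$-integral rational in $(0,1)$ with $p^ky^{(k)}\equiv y\pmod\Z$. In this case the sequence $y^{(k)}$ is periodic.

\section{Coefficients at elliptic fixed-points}
In this section $\mft$ is any hyperbolic type with $m_1<\infty$.

\subsection{Positivity and integrality}

\begin{theo}\label{positive}
We have $a_n>0$ for every $n\ge1$.
\end{theo}

A \emph{Hurwitz series} in $w$ is a series $\sum h_nw^n/n!$ with all $h_n\in\Z$.

\begin{theo}\label{hurwitz}
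\begin{enumerate}
\item[(i)] Let $L$ be the least common multiple of those of $m_2,m_3$ which are finite, and let $D=2L^2$. Then
$$\frac{(m_1n)!}{m_1!}\,D^{n-1}a_n$$
is a positive integer for every $n\ge1$. In each even weight, the holomorphic automorphic forms have a basis whose expansions at $\zeta_1$ are Hurwitz series in $(t/D)^{1/m_1}$.
\item[(ii)] Suppose that $m_1=2$ and that each of $m_2,m_3$ is odd or infinite. Then $4^{n-1}a_n\equiv n\pmod{2\Z_2}$. In particular, for odd $n$ the $2$-adic valuation of $(2n)!\,a_n$ is $2-s_2(n)$.
\end{enumerate}
\end{theo}

Conjecture 2 of \cite{DGMS} asserts that, for arithmetic types $(m_1,m_2,\infty)$, the numbers $(m_1n)!\,m_2^na_n$ are positive and have bounded denominators. Positivity holds by Theorem \ref{positive}. Boundedness fails for $(2,3,\infty)$: by (ii), the denominator at $n=2^k-1$ is divisible by $2^{k-2}$ for $k\ge2$. The failure is slow, and the first even denominator occurs at $n=7$. Part (ii) also shows that the factor $2$ in $D$ cannot be dropped.

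\subsection{The growth rate}
Put
$$\tilde a=\tfrac12(1-v_1-v_2+v_3),\qquad \tilde b=\tfrac12(1-v_1-v_2-v_3),\qquad \tilde c=1-v_1,$$
so that $0<\tilde b\le\tilde a<\tilde c<1$, and
$$A_n=\frac{(\tilde a)_n(\tilde b)_n}{(\tilde c)_n\,n!},\qquad
B_n=\frac{(1-\tilde a)_n(1-\tilde b)_n}{(2-\tilde c)_n\,n!}.$$
Let $p$ be good. Call $j\ge1$ \emph{interlacing} if
$$\min([\tilde a]_j,[\tilde b]_j)\le[\tilde c]_j<\max([\tilde a]_j,[\tilde b]_j).$$
If $p^j-1$ is a common denominator of $\tilde a,\tilde b,\tilde c$, then the three residues are $(p^j-1)(\tilde a,\tilde b,\tilde c)$, so $j$ is not interlacing. Let $k$ be the least index which is not interlacing, and set
$$n_p=\begin{cases}[\tilde c]_k+1&\text{if }[\tilde c]_k<\min([\tilde a]_k,[\tilde b]_k),\\
p^k-1-[\tilde c]_k&\text{otherwise.}\end{cases}$$

\begin{theo}\label{elliptic}
For every good prime $p$,
$$\rel=\max_{n\ge1}\frac{-\min(\ord A_n,\ord B_n)}{n}\ \ge\ \frac1{n_p}.$$
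Moreover $\ord a_{n+1}\ge-n\rel$ for all $n$, with equality for infinitely many $n$. If $p>m_1$, then $\rel=1/n_p$, and $a_{n_p+1}$ is the first coefficient which is not $p$-integral.
\end{theo}

Thus every good prime occurs in the denominators, with exponential growth. When $m_3=\infty$ we have $\tilde a=\tilde b$ and $k=1$. For the modular group at $\tau=i$ one finds $n_p=(p\mp1)/2$ for $p\equiv\pm1\pmod4$. This explains why $5$ first appears in $a_3=6227/58320$, and $7$ in $a_5=263489/97977600$.

\section{Coefficients at the cusps}
In this section $\mft=(m_1,m_2,\infty)$, where $m_1$ and $m_2$ may be infinite, and
$$a=\tfrac12(1-v_1+v_2),\qquad b=\tfrac12(1-v_1-v_2).$$

\subsection{Good primes}
For a good prime $p$ define
$$v_1^{(k)}=1-a^{(k)}-b^{(k)},\qquad v_2^{(k)}=a^{(k)}-b^{(k)},\qquad
\gamma_\pm^{(k)}=(v_1^{(k)})^2\pm(v_2^{(k)})^2 .$$
These are the parameters attached to the shifted pair $(a^{(k)},b^{(k)})$; they are not the Dwork shifts of $v_i$ and $\gamma_\pm$. For $k\ge1$ put
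$$\nu_k=\ord\big(\gamma_-^{(k)}-\gamma_-^{(k-1)}\big),\qquad
e_k=\min_\pm\,\ord\big(\gamma_\pm^{(k)}-\gamma_\pm^{(k-1)}\big).$$
Both sequences are periodic. We have $e_1=\infty$ if and only if
\begin{equation}\label{crit}
\{pa,pb\}\equiv\{a,b\}\ \text{ or }\ \{-a,-b\}\pmod\Z .
\end{equation}

\begin{theo}\label{cusp}
Let $p$ be good. If \eqref{crit} holds, then every $c_n$ is $p$-integral. Suppose that it fails, and let $K$ be the least $k$ with $e_k<k$.
\begin{enumerate}
\item[(i)] We have $\rcp>0$. The least $n$ for which $c_n$ is not $p$-integral is $p^K-1$ if $\nu_K<K$, and otherwise lies between $p^K$ and $2p^K-1$.
\item[(ii)] If $\nu_K=e_K$, then $\rcp=p^{-K}\big(K-e_K+\frac1{p-1}\big)$.
\item[(iii)] If $p\ge5$, then in all cases
$$\rcp=\max\left(\Big\{\frac{k-\nu_k+\frac1{p-1}}{p^k}:\ \nu_k<k\Big\}\cup
\Big\{\frac{k-e_k+\frac1{p-1}}{2p^k}:\ e_k<k\Big\}\right).$$
\item[(iv)] If $\gamma_-$ is a $p$-adic unit, then the denominators of the holomorphic weight four form $E_4=(q\,dJ/dq)^2/(J^2-J)$ also grow at the rate $\rcp$.
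\end{enumerate}
\end{theo}

The sufficiency of \eqref{crit}, and its necessity for $p>2m_1m_2$, are due to Movasati and Shokri \cite{MS}. It is conjectured in \cite[\S5.1]{DGMS} that the exponent of $p$ in the $n$th denominator of an automorphic form is $o(n)$. The coordinate used there differs from $q$ by a unit at good primes, so (i) and (iv) disprove that conjecture.

\begin{coro}\label{large}
Suppose that $p\ge5$ exceeds every finite $m_i$ and that \eqref{crit} fails. Then $\rcp=1/(p-1)$ if $\nu_1=0$, and $\rcp=1/(2p-2)$ otherwise.
\end{coro}

\begin{coro}\label{hecke}
Let $\mft=(2,m,\infty)$ and $p\nmid 2m$. All $c_n$ are $p$-integral if and only if $p\equiv\pm1\pmod m$. Otherwise define integers $0<u_k<m/2$ by $p^ku_k\equiv\pm1\pmod m$, and let $K\ge1$ be least with $p^K\nmid u_K^2-u_{K-1}^2$. Then $p$ first appears in the denominator of $c_{p^K-1}$, and
$$\rcp=p^{-K}\Big(K-\ord(u_K^2-u_{K-1}^2)+\frac1{p-1}\Big).$$
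\end{coro}

This proves Leo's conjectures \cite{Leo}, as reported in \cite[\S5.1]{DGMS}, for all $p\nmid2m$. For example, $p=3$ first appears in $c_2$ when $m=8$, in $c_8$ when $m=5$, and in $c_{26}$ when $m=77$. The respective rates are $1/2$, $1/6$ and $5/54$.

\subsection{Primes dividing the orders}
If $p$ divides a finite $m_i$, then at least one of $a,b$ is not $p$-integral.

\begin{theo}\label{bad}
Let $p\ge5$ divide a finite $m_i$, and put $\mu=\max(0,-\ord a)+\max(0,-\ord b)$. If neither $a$ nor $b$ is $p$-integral, then
$$\rcp=\mu+\frac{3p-2}{p(p-1)}.$$
If one of them, denoted by $u$, is $p$-integral, then
$$\rcp=\mu+\begin{cases}
\frac{2p-1}{p(p-1)}&\text{if }2u^{(1)}\not\equiv1\pmod p,\\[2pt]
\frac{33}{100}&\text{if }p=5\text{ and }2u^{(1)}\equiv1\not\equiv2u^{(2)}\pmod5,\\[2pt]
\frac{3p-2}{2p(p-1)}&\text{otherwise.}
\end{cases}$$
\end{theo}

\section{Proofs}

\subsection{Proof of Theorem \ref{positive}}
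Write $m=m_1$ and
$$\phi=\frac{\dot x^2}{x(1+x)}=\sum_{k\ge1}\phi_kt^k,\qquad
g_\pm=\dot x^{-1/2}\,x^{(1\pm v_1)/2}(1+x)^{(1\pm v_2)/2}.$$
Then $\phi_1=1$ and $\dot x=\phi\,g_+g_-$. By \eqref{schw}, any function $g=\dot x^{-1/2}Y(x)$ satisfies
$\ddot g=\big(v_1^2/4+\dot x^2(Y''/Y+Q/4)\big)g$. For $g_\pm$ the double poles in $x$ cancel, and we get
$$\ddot g_\pm=\big(v_1^2/4+\lambda_\pm\phi\big)g_\pm,\qquad
\lambda_\pm=\tfrac14\big((1\pm(v_1+v_2))^2-v_3^2\big)>0 .$$
Write $g_\pm=t^{\pm v_1/2}\sum_n g_{\pm,n}t^n$, where $g_{\pm,0}=1$. Then
$$n(n\pm v_1)\,g_{\pm,n}=\lambda_\pm\sum_{k=1}^n\phi_k\,g_{\pm,n-k}.$$
If all $\phi_k\ge0$, it follows that all $g_{\pm,n}>0$, and hence that all $a_n>0$.

It remains to prove $\phi_k\ge0$. We have
$$\phi_2=3a_2-1=\frac{1-v_1^2-3v_2^2+3v_3^2}{2(1-v_1^2)}\ge0,$$
so let $k\ge3$. For fixed $m$, formula \eqref{tx} shows that $\phi_k$ is a polynomial in $v_2,v_3$. By continuity we may therefore assume that $m_2$ and $m_3$ are finite.

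\medskip\noindent\emph{The Poincar\'e series.}
Place $\zeta_3$ on the positive real axis of the disc $|w|<1$. Since $x>0$ between $\zeta_1$ and $\zeta_3$, the ratio $t/w^m$ is positive. We claim that
\begin{equation}\label{poinc}
\frac{(dx)^2}{x(1+x)}=m_3^2\sum_\xi\frac{(1-|\xi|^2)^2\,(dw)^2}{(w-\xi)^2(1-\bar\xi w)^2},
\end{equation}
where $\xi$ runs over the orbit of $\zeta_3$. The series converges because $\sum(1-|\xi|^2)^2<\infty$. Its general term is $(d\log u)^2$ with $u=(w-\xi)/(1-\bar\xi w)$, so both sides are invariant under the group. The left side is $m_3^2(1+O(u^{m_3}))(d\log u)^2$ near $\xi$ and is holomorphic off the orbit. The difference is therefore holomorphic. It descends to a quadratic differential on the sphere with at most three simple poles, so it is zero.

Let $d_\xi$ be the hyperbolic distance from $0$ to $\xi$, so $|\xi|=\tanh(d_\xi/2)$. Define polynomials $G_N$ by $(1-2yw+w^2)^{-2}=\sum_{N\ge2}G_N(y)w^{N-2}$. The left side of \eqref{poinc} is $m^2\phi\,(dw/w)^2$. Expanding the right side, we find that $\phi_k$ is a positive multiple of
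\begin{equation}\label{orbit}
\sum_\xi\frac{G_N(\coth d_\xi)}{\sinh^2d_\xi}\,e^{-iN\arg\xi},\qquad N=km\ge3m .
\end{equation}
Call the $m$ points $e^{2\pi ij/m}\zeta_3$ \emph{near}, and the other points of the orbit \emph{far}. The near points have distance $d_0:=d_{\zeta_3}$ and phase factor $1$. Every $d_\xi$ is at least $d_0$, because $\zeta_1$ and $\zeta_3$ lie in the same closed chamber of the reflection group. We show that the near points dominate \eqref{orbit}.

\medskip\noindent\emph{Two bounds for the triangle.}
Let $\alpha,\beta,\gamma$ be the angles at $\zeta_1,\zeta_2,\zeta_3$, and let $R$ be the altitude from $\zeta_3$. Put $s=\sin\alpha$, $S=\sinh R=s\sinh d_0$, $C=\cosh R$ and $\chi=C/S$. Then
\begin{equation}\label{two}
s\cosh d_0\ge\tfrac12,\qquad 1<\chi<5 .
\end{equation}
Indeed, the law of cosines gives $s\cosh d_0=(\cos\beta+\cos\alpha\cos\gamma)/\sin\gamma$. This is at least $1/2$ if $m_2\ge3$. If $m_2=2$ it equals $\cos\alpha\cot\gamma$, and either $m\ge3$, $m_3\ge4$ or $m\ge7$, $m_3=3$; again it is at least $1/2$. The same formula gives
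$$S^2\sin^2\gamma=\cos^2\alpha+\cos^2\beta+\cos^2\gamma+2\cos\alpha\cos\beta\cos\gamma-1 .$$
The right side increases with each $m_i$. It exceeds $0.06$ for the minimal hyperbolic triples $(2,3,7)$, $(2,4,5)$, $(3,3,4)$. Hence $\chi^2=1+S^{-2}<25$.

The open ball of radius $R$ about $\xi$ lies in the union of the tiles having $\xi$ as a corner. These balls are therefore pairwise disjoint.

\medskip\noindent\emph{The distance to a far point.}
We claim that
\begin{equation}\label{far}
\sinh d_\xi\ge\sqrt3\,\sinh d_0\qquad\text{for every far }\xi .
\end{equation}
Let $f\le d_0$ be the distance from $0$ to the foot of the altitude, so that $C\cosh f=\cosh d_0$ and $C\sinh f=\cos\alpha\sinh d_0$. The argument of $\xi$ is within $\alpha$ of that of some near point, and these two points are at least $2R$ apart. Hence
$$\cosh2R\le\cosh d_\xi\cosh d_0-\cos\alpha\sinh d_\xi\sinh d_0=C\cosh(d_\xi-f).$$
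So $d_\xi\ge f+h$, where $C\cosh h=2C^2-1$ and $C\sinh h=S\sqrt{4C^2-1}$. Since $\cos^2\alpha+s^2\cosh^2d_0=C^2$, we may write $\cos\alpha=C\cos\psi$ and $s\cosh d_0=C\sin\psi$ with $0\le\psi\le\pi/2$. Then
$$\frac{\sinh(f+h)}{\sinh d_0}=\frac{(2C^2-1)\cos\psi+\sqrt{4C^2-1}\,\sin\psi}{C}.$$
The right side is concave in $\psi$, and $\sin\psi\ge1/(2C)$ by \eqref{two}. Its values at $\sin\psi=1/(2C)$ and at $\psi=\pi/2$ are $\sqrt{4C^2-1}$ and $\sqrt{4-C^{-2}}$. Both are at least $\sqrt3$, which proves \eqref{far}.

\medskip\noindent\emph{Packing.}
Measure area by $|w|^{-2}$ times Euclidean area. A disc subtending the half-angle $\delta<\pi/2$ at $0$ has area $-\pi\log\cos^2\delta\ge\pi\sin^2\delta$. For the ball about a far point, $\sin\delta=S/\sinh d_\xi$.

The near balls have half-angle $\alpha=\pi/m$, so they form a closed ring. Their Euclidean centres have modulus $\varrho=\sinh d_0/(\cosh d_0+C)\le|\zeta_3|$. A ray making an angle $|\vartheta|\le\alpha$ with one of these centres meets the closed ball in the segment
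$$\varrho\,r_-\le|w|\le\varrho\,r_+,\qquad r_\pm=\cos\vartheta\pm\sqrt{s^2-\sin^2\vartheta}.$$
A far ball is connected, misses the ring, and contains a point $\xi$ with $|\xi|\ge\varrho$. It therefore lies in the outer region $\varrho\,r_+<|w|<1$.

For $m\ge3$ we have $r_+r_-=\cos^2\alpha$ and $\int_{-\alpha}^\alpha\log(r_+/r_-)\,d\vartheta=-\pi\log\cos^2\alpha$. Thus $\int_{-\alpha}^\alpha\log r_+\,d\vartheta=-(\pi-2\alpha)\log\cos\alpha\ge0$. For $m=2$ we have $r_+=2\cos\vartheta$, and this integral is $0$. So the outer region has area at most $2\pi\log(1/\varrho)$. Also
$$1/\varrho=\coth d_0+s\chi\le\sqrt{1+s^2\chi^2}+s\chi\le e^{s\chi}.$$
Comparing areas and using $ms\ge2$, we obtain
\begin{equation}\label{pack}
\sum_{\xi\ \mathrm{far}}\frac1{\sinh^2d_\xi}\le\frac{2s\chi}{S^2}\le\chi\cdot\frac m{\sinh^2d_0}.
\end{equation}

\medskip\noindent\emph{Conclusion.}
The polynomial $2G_N$ is the derivative of the Chebyshev polynomial $U_{N-1}$, whose zeros are $\cos(j\pi/N)$. By Rolle's theorem the zeros of $G_N$ are $\cos\varphi_j$, with $j\pi/N<\varphi_j<(j+1)\pi/N$, and they are symmetric about $0$. Hence $G_N(\coth d)$ is a positive constant times
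$$(\coth d)^{\varepsilon}\prod_{\varphi_j<\pi/2}\big(\sinh^{-2}d+\sin^2\varphi_j\big),\qquad\varepsilon\in\{0,1\}.$$
Every factor is positive and nonincreasing in $d$. As $N\ge3m$, we have $\varphi_1,\varphi_2<\alpha$. By \eqref{far}, replacing $d_0$ by a far $d_\xi$ multiplies each of these two factors by at most
$$\frac{s^2/(3S^2)+s^2}{s^2/S^2+s^2}=\frac{\chi^2+2}{3\chi^2}.$$
By \eqref{pack}, the sum of the absolute values of the far terms in \eqref{orbit}, divided by the sum of the near terms, is at most
$$\chi\Big(\frac{\chi^2+2}{3\chi^2}\Big)^2=\frac19\Big(\chi+\frac4\chi+\frac4{\chi^3}\Big).$$
This convex function equals $1$ at $\chi=1$ and is less than $1$ at $\chi=5$. By \eqref{two} it is less than $1$, so $\phi_k>0$. \qed

\subsection{Proof of Theorem \ref{hurwitz}}
Write $m=m_1$, rescale $w$ so that $t=w^m$, and put $X=x^{1/m}=w+\cdots$. Equation \eqref{schw} says that the Schwarzian derivative $\{w,x\}$ equals $Q/2$. By the chain rule,
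$$H:=\{w,X\}=\frac{X^{m-2}}2\left(\frac{1-m^2v_3^2}{1+X^m}-\frac{m^2(1-v_2^2)}{(1+X^m)^2}\right).$$
Regard $U=dX/dw$ as a series in $X$. Then $U^{1/2}$ solves $y''=-Hy/2$, so
\begin{equation}\label{U}
U'''=-2HU'-H'U,\qquad U(0)=1,\quad U'(0)=0,\quad U''(0)=-H(0).
\end{equation}

(i) Put $\tilde X=D^{-1/m}X$ and $\tilde w=D^{-1/m}w$. In these variables \eqref{U} holds with $H$ replaced by $D^{2/m}H(D^{1/m}\tilde X)\in\Z[[\tilde X]]$. Hence $U$ is a Hurwitz series in $\tilde X$. Repeated differentiation of $d\tilde X/d\tilde w=U$ shows that $\tilde X$ is a Hurwitz series in $\tilde w$. Hurwitz series without constant term are closed under divided powers, so
$$\frac{\tilde X^m}{m!}=\frac1{m!}\sum_nD^{n-1}a_n\tilde w^{mn}$$
is a Hurwitz series. With Theorem \ref{positive}, this gives the first assertion.

A holomorphic form of weight $2k$ is $(dx/d\tilde w)^k$ times a rational function of $x$, which is regular outside $0,-1,\infty$ and has prescribed lower bounds for its orders there. So there is a basis of forms $x^i(1+x)^j(dx/d\tilde w)^k$ with $i,j\in\Z$. Each is a constant multiple of $\tilde X^r(1+D\tilde X^m)^jU^k$ with $r\ge0$, which is a Hurwitz series in $\tilde w$.

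(ii) Here $2H\in\Z_2[[X^2]]$ and $2H\equiv(1+X^2)^{-1}\pmod4$. In the ring of Hurwitz series over $\Z_2$ we therefore have $2H\equiv1$ and $H'\equiv X\pmod2$. By \eqref{U}, $2U=\sum u_kX^{2k}/(2k)!$ with $u_k\in\Z_2$, where $u_0=2$, $u_1$ is odd, and $u_{k+1}\equiv u_k+u_{k-1}\pmod2$. Thus $u_k$ is odd whenever $3\nmid k$.

Put $X=2\xi$ and $w=2\omega$. Since $2^{2k-1}/(2k)!$ has valuation $s_2(k)-1$, we get $U\in\Z_2[[\xi^2]]$ and
$$U\equiv1+\Sigma\pmod2,\qquad\Sigma=\xi^2+\xi^4+\xi^8+\cdots .$$
From $\Sigma^2+\Sigma\equiv\xi^2$ we get $1/U\equiv\Sigma/\xi^2$. Integrating an even series only divides by odd numbers, so $\omega=\int d\xi/U$ is $2$-integral and $\omega\equiv\Sigma/\xi$. It follows that $\xi\omega^2+\omega\equiv\xi$, and so $\xi^2\equiv\omega^2/(1+\omega^4)$. Since $\xi^2=\sum4^{n-1}a_n\omega^{2n}$, this is the stated congruence. \qed

\subsection{Valuations of power series}\label{sigma}
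For $V=1+\sum_{n\ge1}V_nz^n\in\Q_p[[z]]$ let
$$\sigma(V)=\sup_{n\ge1}\ \max(0,-\ord V_n)/n .$$
Let $r\ge0$, and choose $\varpi$ of valuation $r$ in a valued extension of $\Q_p$. Then $\sigma(V)\le r$ means that $V(\varpi z)$ is integral. In that case we call the image of $V(\varpi z)$ over the residue field the \emph{reduction of $V$ at $r$}. We use three elementary facts.
\begin{itemize}
\item[(S1)] The series with $\sigma\le r$ form a multiplicative group. Hence, if $V=\prod V^{[n]}$ and $\sigma(V^{[N]})>\sup_{n\ne N}\sigma(V^{[n]})$, then $\sigma(V)=\sigma(V^{[N]})$.
\item[(S2)] If $y=zV(z)$ has the inverse $z=yV^*(y)$, then $V$, $V^*$ and $1/V^*$ have the same $\sigma$. Their first non-integral coefficients have the same index.
\item[(S3)] $\sigma(\exp(hz^n))=\max\big(0,(\frac1{p-1}-\ord h)/n\big)$ for $h\in\Q_p$.
\end{itemize}

\subsection{Proof of Theorem \ref{elliptic}}
Write $m=m_1$ and $(\alpha_j,\beta_j,\gamma_j)=([\tilde a]_j,[\tilde b]_j,[\tilde c]_j)$. Let $r_j$ be the least nonnegative residue of $n$ modulo $p^j$. Counting the factors divisible by $p^j$ gives
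\begin{equation}\label{count}
\ord A_n=\sum_{j\ge1}\big(\mathbf 1_{r_j>\alpha_j}+\mathbf 1_{r_j>\beta_j}-\mathbf 1_{r_j>\gamma_j}\big).
\end{equation}
We have $m(\gamma_j+1)=1+h_jp^j$ for an integer $0<h_j<m$, and so $\gamma_j\le p^j-2$. Formula \eqref{count} holds for $B_n$ with the residues
$$(\alpha_j',\beta_j',\gamma_j')=(p^j-1-\alpha_j,\ p^j-1-\beta_j,\ p^j-2-\gamma_j).$$
An index $j$ fails to be interlacing exactly when $\gamma_j<\min(\alpha_j,\beta_j)$ or $\gamma_j'<\min(\alpha_j',\beta_j')$, and these two conditions exclude each other. The $j$th term of \eqref{count} can be negative only if the first condition holds and $n>\gamma_j$. The same applies to $B_n$ with the second condition. Finally,
\begin{equation}\label{size}
p^j-1\le m(\gamma_j+1),\ m(\gamma_j'+1)\le(m-1)p^j+1 .
\end{equation}
Hence $\ord A_n$ and $\ord B_n$ are at least $-\log_p(mn+1)$.

These statements are symmetric in $A$ and $B$, so assume $\gamma_k<\min(\alpha_k,\beta_k)$ and $n_p=\gamma_k+1$. For $n=n_p$, the terms of \eqref{count} with $j<k$ vanish by interlacing. The $k$th term is $-1$, and the later terms are at most $0$. Hence the maximum in the theorem exists and is at least $1/n_p$. Denote it by $\rho$.

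By \eqref{tx} and (S2), $\ord a_{n+1}\ge-n\rho$ for all $n$. The reductions $\bar F_\pm$ at $\rho$ of the series in \eqref{tx} are polynomials, not both equal to $1$. The Wronskian identity \eqref{wr} reduces to
$$1+m\,x\frac d{dx}\log\frac{\bar F_+}{\bar F_-}=\frac1{\bar F_+\bar F_-},$$
so $\bar F_+\ne\bar F_-$. Thus the rational function $x(\bar F_+/\bar F_-)^m$ has a multiple zero or pole, and its degree is at least $2$. Its compositional inverse cannot be a polynomial. This means that $\ord a_{n+1}=-n\rho$ for infinitely many $n$, and so $\rel=\rho$.

Now let $p>m$. By \eqref{size}, both $\gamma_j$ and $\gamma_j'$ increase strictly, hence by at least $p^j$ from $j$ to $j+1$. Note that $n_p<p^k$. If $\ord A_n=-l<0$, then $n>\gamma_{k+l-1}$, so $n\ge n_p+(l-1)p^k\ge l\,n_p$. If $\ord B_n=-l<0$, then $n>\gamma_{k+l}'\ge lp^k>l\,n_p$. Therefore $\rho=1/n_p$. Also, $A_{n_p}$ is the only non-integral number among the $A_n,B_n$ with $n\le n_p$. The last assertion follows from \eqref{tx} and (S2). \qed

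\subsection{Proof of Theorem \ref{cusp}}
We use the series $\cF_\ba$, $F_\ba$, $f_\ba$, $W_\ba$ and the symmetries $\iota$ of Appendix A. With $z=1/J$ and $f=f_{(a,b)}=\sum f_nz^n$, we have $q=z\exp f$. The first lemma holds for any prime.

\begin{lemm}\label{limsup}
Suppose that $\sigma=\sigma(\exp f)$ is positive and finite, and that $\ord f_n+n\sigma$ is bounded below. Then $\rcp=\sigma$.
\end{lemm}
\begin{proof}
For large $k$, the reduction of $\exp(p^kf)$ at $\sigma$ is $1$. The residue field has characteristic $p$, so the reduction of $\exp f$ is $1$. Hence the series $z/q$ and $qJ$ in $q$ also have reduction $1$. By (S2) we have $\sigma(qJ)=\sigma$. The supremum defining it is not attained, so it is an upper limit.
\end{proof}

Now let $p$ be odd. Put $\ell(n)=\lfloor\log_pn\rfloor$ and $\ell(0)=0$. Let $\cL$ be the set of series $\sum T_n(\bu)z^n$, with functions $T_n:\Z_p^2\to\Z_p$ such that
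$$\ord\big(T_n(\bu)-T_n(\bu')\big)\ge\ord(\bu-\bu')-\max(0,\ell(n)-1).$$
This is a $p$-adically complete ring containing $\Z_p[\bu][[z]]$, and its elements with constant term $1$ are invertible. Vandermonde's identity gives $\ord\big(\binom yn-\binom{y'}n\big)\ge\ord(y-y')-\ell(n)$. So, by \eqref{W}, $\cL$ contains $(\theta^rF_\bu)(z^p)$ and $(\theta^rW_\bu)(z^p)$ for all $r\ge0$, where $\theta=z\,d/dz$.

Dwork \cite{Dw} proved that the series $R_\ba$ below is $p$-integral. We need the following refinement.

\begin{lemm}\label{dwork}
Fix integers $0\le\alpha,\beta<p$. There are $\psi\in\Z_p[[z]]$ and $T\in\cL$ such that, for all $\bu\in\Z_p^2$ and $\ba=p\bu-(\alpha,\beta)$,
$$R_\ba(z):=f_\ba(z)-p^{-1}f_\bu(z^p)=\psi(z)\,W_\bu(z^p)-\psi(0)+p\,T(\bu;z).$$
\end{lemm}
\begin{proof}
In this proof write $\ba=(a,b)$ and $\bu=(u_1,u_2)$. Put
$$\Pi_\alpha(y)=\prod_{0\le i<p,\ i\ne\alpha}(py+i-\alpha),\qquad
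\kappa(y)=\frac{\Pi_\alpha(u_1+y)\,\Pi_\beta(u_2+y)}{\Pi_{p-1}(1+y)^2}.$$
By Wilson's theorem $\Pi_\alpha(0)\equiv-1\pmod p$. So for a constant $\lambda\in p\Z_p$,
$$\log\kappa=\lambda+\sum_{r\ge1}\frac{(-1)^{r-1}p^r}{r}
\Big(S_r(\alpha)(u_1+y)^r+S_r(\beta)(u_2+y)^r-2S_r(p-1)(1+y)^r\Big),$$
where $S_r(\alpha)=\sum_{i\ne\alpha}(i-\alpha)^{-r}$. Modulo $p$, the sum $S_r(\alpha)$ is independent of $\alpha$ and vanishes for odd $r$. Hence, modulo $p$, the bracket is zero for odd $r$ and has degree less than $r$ in $y$ for even $r$.

An integral polynomial of degree $d$ in $y$ has an indefinite sum with denominator $(d+1)!$. The numbers $p^{r+1}/(r\,(r+1)!)$, and $p^r/(r\cdot r!)$ for even $r$, are divisible by $p^2$ and tend to $0$. Summing $\log\kappa$ and exponentiating therefore gives an element $B$ of the $p$-adic completion of $\Z_p[\bu,y]$ with
$$B(0)=1,\qquad B(y+1)=\kappa(y)B(y),\qquad B\equiv1+\lambda y\pmod{p^2}.$$
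Define $\cB_r$ by
$$B(y)\sum_{i=0}^{p-1}\frac{(a+py)_i\,(b+py)_i}{(1+py)_i^2}\,z^i=\sum_{r\ge0}\cB_r(z)\,y^r .$$
The fractions are integral power series in $p\bu$ and $py$. So the $\cB_r$ lie in $\cL$ and tend to $0$, and
$$\cB_0\in P+p\cL,\qquad \cB_1\in pP^*+p^2\cL,\qquad \cB_r\in p^2\cL\quad(r\ge2),$$
with $P,P^*\in\Z_p[z]$ independent of $\bu$ and $P(0)=1$.

Since $(a+py)_p=p(u_1+y)\Pi_\alpha(u_1+y)$, the coefficient of $z^{pn}$ in $\cF_\ba(z,p\epsilon)$ is that of $z^n$ in $\cF_\bu(z,\epsilon)$ times $B(n+\epsilon)/B(\epsilon)$. It follows that
$$B(\epsilon)\,\frac{\cF_\ba(z,p\epsilon)}{\cF_\bu(z^p,\epsilon)}=\sum_{r\ge0}\cB_r(z)\,\Lambda_r(z^p),\qquad
\Lambda_r=\frac{(\theta+\epsilon)^r\cF_\bu}{\cF_\bu}.$$
Here $\Lambda_0=1$, $\Lambda_1=\theta F_\bu/F_\bu+\epsilon W_\bu$ and $\Lambda_{r+1}=\theta\Lambda_r+\Lambda_1\Lambda_r$. Thus $\Lambda_r(z^p)\in\cL+\epsilon\cL$. Taking logarithmic derivatives at $\epsilon=0$ gives
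$$B'(0)+pR_\ba\in p\,\frac{P^*(z)}{P(z)}\,W_\bu(z^p)+p^2\cL .$$
As $B'(0)=\cB_1(0)$, the lemma holds with $\psi=P^*/P$.
\end{proof}

Let $p$ be good. Write $R_k$ and $W_k$ for the series attached to $\ba^{(k)}=(a^{(k)},b^{(k)})$, and put
$$\Delta_k=R_k-R_{k-1}=\sum_{n\ge1}\Delta_{k,n}z^n\in\Z_p[[z]].$$
We have $f_{\ba^{(k)}}=\sum_{j\ge0}p^{-j}R_{k+j}(z^{p^j})$, and hence
\begin{equation}\label{D}
\sum_{N\ge1}D_Nz^N:=f(z)-p^{-1}f(z^p)=R_0(z)+\sum_{k\ge1}p^{-k}\Delta_k(z^{p^k}).
\end{equation}
In terms of the Artin--Hasse series $E(z)=\exp\sum_jz^{p^j}/p^j\in\Z_p[[z]]$,
\begin{equation}\label{AH}
\exp f=\prod_{N\ge1}E(z^N)^{D_N}.
\end{equation}
The symmetries $\iota$ commute with the Dwork shift and leave $f_\ba$, $W_\ba$ and $R_\ba$ unchanged. So if \eqref{crit} holds, then every $\Delta_k$ is zero, and $\exp f$ and $qJ$ are $p$-integral.

From now on assume that \eqref{crit} fails. If some $e_k$ were infinite, all later ones would be too; by periodicity, every $e_k$ is finite. By \eqref{c01} and \eqref{f12}, the first two coefficients of $R_k$ are related to $\gamma_\pm^{(k)}$ by a polynomial substitution which is invertible over $\Z[1/2]$. Thus
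\begin{equation}\label{first}
\ord\Delta_{k,1}=\nu_k,\qquad\min(\ord\Delta_{k,1},\ord\Delta_{k,2})=e_k .
\end{equation}

\medskip\noindent\emph{The higher coefficients of $\Delta_k$.}
Note that $e_k$ is the least valuation of $(v_i^{(k)})^2-(v_i^{(k-1)})^2$ for $i=1,2$. Suppose that $e_1,\dots,e_L\ge1$, and let $1\le k\le L$. Then $v_i^{(k-1)}$ and $v_i^{(k)}$ are units if $m_i<\infty$, while all $v_i^{(j)}$ vanish if $m_i=\infty$. So there is a symmetry $\iota$ with $\ord(\iota\ba^{(k)}-\ba^{(k-1)})=e_k$. The Dwork shift divides this difference by $p$, which gives
\begin{equation}\label{e}
e_{k+1}\ge e_k-1,\qquad\text{with equality if }e_k\ge2 .
\end{equation}
Apply Lemma \ref{dwork} to $\iota\ba^{(k)}$ and $\ba^{(k-1)}$, which have the same $\alpha,\beta$, and subtract. Since $(W_{k+1}-W_k)(z^p)=\sum_{j\ge1}(\theta\Delta_{k+j})(z^{p^j})$, we obtain
\begin{equation}\label{rec}
\Delta_k(z)=\psi_k(z)\sum_{j\ge1}(\theta\Delta_{k+j})(z^{p^j})+\sum_n\eta_{k,n}z^n ,
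\end{equation}
where $\psi_k\in\Z_p[[z]]$, $\ord\eta_{k,n}\ge\max(1,e_k-\ell(n))$ and $\ord\eta_{k,p}\ge e_k$. We deduce that
\begin{equation}\label{min}
\ord\Delta_{k,n}\ge\min(e_k,\dots,e_{k+\ell(n)})\qquad\text{if }k+\ell(n)\le L .
\end{equation}
Indeed, by \eqref{e} this bound holds for $\eta_{k,n}$. The other terms of \eqref{rec} involve only $\Delta_{k+j,n'}$ with $j\ge1$ and $n'p^j\le n$, so induction on $n$ applies.

\medskip\noindent\emph{The valuations of the $D_N$.}
Put $s=K-e_K$ and $d_N=\max(0,-\ord D_N)$. By \eqref{e} and the minimality of $K$, we have $s\in\{1,2\}$. Since $e_j\ge j$ for $j<K$, \eqref{D} and \eqref{min} give $d_N=0$ for $N<p^K$. For $i\ge0$ we claim that $e_{K+i}\ge e_K-i$, and that
\begin{equation}\label{term}
-\ord(p^{-k}\Delta_{k,n})\le\max(0,\ k-K+s+i)\qquad\text{if }\ell(np^k)=K+i .
\end{equation}
If $e_1,\dots,e_{K+i}\ge1$, both claims follow from \eqref{e} and \eqref{min}. Otherwise, applying \eqref{e} up to the first vanishing $e_j$ gives $e_K\le i$. Both claims then follow from $e_{K+i}\ge0$ and $\Delta_{k,n}\in\Z_p$. Consequently
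\begin{equation}\label{dN}
d_N\le\max(0,\ \ord N-K+s+i)\le s+2i\qquad\text{if }\ell(N)=K+i .
\end{equation}

We need three exact values:
\begin{itemize}
\item[(a)] $d_{p^K}=\max(0,K-\nu_K)$;
\item[(b)] $d_{2p^K}=s$ if $\nu_K>e_K$;
\item[(c)] $d_{p^{K+1}}=s+2$ if and only if $K+1-\nu_{K+1}=s+2$.
\end{itemize}
Statements (b) and (c) follow from \eqref{first} and \eqref{term}, because only the term of \eqref{D} with the largest $k$ can reach the stated value. For (a), the terms with $k\le K-2$ are integral by \eqref{term}. If $K\ge2$, then \eqref{rec} gives $\Delta_{K-1,p}\equiv\psi_{K-1}(0)\Delta_{K,1}\pmod{p^{K-1}}$. So $D_{p^K}$ is a unit times $p^{-K}\Delta_{K,1}$ modulo $\Z_p$, which proves (a).

\medskip\noindent\emph{Proof of (i).}
By \eqref{AH}, the first non-integral coefficient of $\exp f$ has as its index the least $N$ with $d_N>0$. By (a) and (b), this $N$ is $p^K$ if $\nu_K<K$, and lies in $(p^K,2p^K]$ otherwise. By (S2), the first non-integral $c_n$ is $c_{N-1}$. In particular $\sigma(\exp f)>0$. By \eqref{W} we have $\ord f_n\ge-\ord n$, so $\sigma(\exp f)$ is finite, and Lemma \ref{limsup} gives $\rcp=\sigma(\exp f)$.

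\medskip\noindent\emph{Proof of (ii) and (iii).}
If $d_N=0$, then $E(z^N)^{D_N}$ is integral. If $d_N\ge1$, then (S1) and (S3) give
$$\sigma\big(E(z^N)^{D_N}\big)=\frac{d_N+\frac1{p-1}}{N}=:\frac{r_N}{(p-1)p^K}.$$
These numbers tend to $0$. By (S1), if their maximum is attained only once, it equals $\rcp$. Put $M=s(p-1)+1$. From \eqref{dN} we obtain the following bounds when $d_N\ge1$.
\begin{itemize}
\item $r_{p^K}\le M$ and $r_{2p^K}\le M/2$, while $r_N<M/2$ for $2p^K<N<p^{K+1}$.
\item If $p^K<N<2p^K$, then $s=2$, $d_N=1$ and $p^{K-1}\mid N$. So $r_N\le p^2/(p+1)<M/2$.
\item If $\ell(N)=K+i$ with $i\ge1$, then $r_N\le(M+2i(p-1))/p^i<M$. For $p\ge5$ this bound is less than $M/2$ unless $p=5$ and $s=i=1$. In that case \eqref{dN} still gives $r_N<M/2$, except that $r_N=13/5$ if $N=p^{K+1}$ and $d_N=3$.
\end{itemize}
If $\nu_K=e_K$, then $r_{p^K}=M$ is the unique maximum, which proves (ii).

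Suppose that $\nu_K>e_K$ and $p\ge5$. Then $r_{2p^K}=M/2$ by (b). There are only two other ways to have $r_N\ge M/2$. One is $r_{p^K}=p>M/2$, when $s=2$ and $K-\nu_K=1$. The other is $r_{p^{K+1}}=13/5>M/2$, when $p=5$, $s=1$ and $K+1-\nu_{K+1}=3$. So the maximum is again unique.

The terms in (iii) are obtained by using $k-\nu_k$ in place of $d_{p^k}$, and $k-e_k$ in place of $d_{2p^k}$. They obey the same bounds, because $\nu_{K+i}\ge e_{K+i}\ge e_K-i$. By (a), (b) and (c) they have the same maximum. This proves (iii).

\medskip\noindent\emph{Proof of (iv).}
We have $E_4=W_0^{-2}(1-z)^{-1}=1+\gamma_-z+\cdots\in\Z_p[[z]]$. So $z\mapsto(E_4-1)/\gamma_-$ is an integral change of coordinate with integral inverse. Hence $(E_4-1)/(\gamma_-q)$, as a series in $q$, has the same $\sigma$ as $z/q$, and its reduction is also $1$. We conclude as in Lemma \ref{limsup}. \qed

\subsection{Proof of Corollaries \ref{large} and \ref{hecke}}
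We have $p^kv_i^{(k)}\equiv v_i\pmod\Z$ and $|v_1^{(k)}|+|v_2^{(k)}|<1$. In particular $v_i^{(1)}=u/m_i$ with an integer $|u|<m_i$ when $m_i$ is finite. If $p>m_i$, then $u^2-1$ is zero or a $p$-adic unit. So in Corollary \ref{large} we have $e_1=0$ and $K=s=1$. The exceptional value $13/5$ cannot occur, since it would require $\nu_2=-1$. This gives the two stated rates.

For a Hecke group, $v_1^{(k)}=\pm1/2$, and therefore $v_2^{(k)}=\pm u_k/m$. Hence $\nu_k=e_k=\ord(u_k^2-u_{k-1}^2)$, and Corollary \ref{hecke} follows from Theorem \ref{cusp}. \qed

\subsection{Proof of Theorem \ref{bad}}
Write $W=W_{(a,b)}$. By (S1), (S3) and Lemma \ref{limsup}, it is enough to find a positive term of the sequence $(\frac1{p-1}-\ord f_n)/n$ which exceeds the supremum of the others. That term is then $\rcp$.

Suppose first that neither $a$ nor $b$ is $p$-integral, and put $y=abz$. Then $(1-z)^{-a-b}\in\Z_p[[y]]$, and the coefficient of $y^n/n!^2$ in $F_{(a,b)}$ lies in $1+p\Z_p$. By \eqref{W}, $W=\sum\omega_ny^n/n!^2$ with $\omega_n\in\Z_p$ and $\omega_p\equiv-2\pmod p$. The $n$th term of our sequence is
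$$\mu+\frac2{p-1}+\frac1n\Big(\ord n-\ord\omega_n-\frac{2s_p(n)-1}{p-1}\Big).$$
The last summand equals $\frac{p-2}{p(p-1)}$ for $n=p$. For all other $n$ it is at most $\max\big(\frac{p-2}{2p(p-1)},\frac{2p-3}{p^2(p-1)}\big)$, which is smaller because $p\ge5$. This proves the first formula.

Now let $\{a,b\}=\{u,u'\}$ with $u\in\Z_p$ and $u'\notin\Z_p$, and put $y=u'z$. We work in the ring of Hurwitz series in $y$ over $\Z_p$. Modulo $p$ in this ring,
$$(1-z)^{-a-b}\equiv\sum_n\frac{y^n}{n!},\qquad F_{(a,b)}\equiv\sum_n\frac{(u)_n}{n!}\,\frac{y^n}{n!}.$$
Put $Y_k=y^{p^k}/(p^k)!$, so that $Y_k^p\equiv0$. If $n=\sum n_kp^k$ in base $p$, then $y^n/n!\equiv\prod Y_k^{n_k}/n_k!$. By Lucas' theorem, $(u)_n/n!\equiv\prod(u^{(k)})_{n_k}/n_k!$. Therefore $W=\sum\omega_ny^n/n!$ with $\omega_n\in\Z_p$, and
$$W\equiv\prod_{k\ge0}\frac{\exp Y_k}{{}_1F_1(u^{(k)},1;Y_k)^2},$$
where each factor is truncated below degree $p$. The $k$th factor begins $1+(1-2u^{(k)})Y_k$, and begins $1-Y_k^2/8$ when $2u^{(k)}\equiv1$. So $\omega_{p^k}\equiv1-2u^{(k)}$, and $\omega_{2p}$ is a unit whenever $\omega_p$ is not.

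The $n$th term of our sequence is now
$$\mu+\frac1{p-1}+\frac1n\Big(\ord n-\ord\omega_n-\frac{s_p(n)-1}{p-1}\Big).$$
For $n=p$, $2p$, $p^2$ with $\omega_n$ a unit, the last summand is respectively
$$\frac1p,\qquad\frac{p-2}{2p(p-1)},\qquad\frac2{p^2}.$$
In every other case it is at most $\max\big(\frac1{p^2},\frac{p-3}{3p(p-1)}\big)$, which is less than all three. The first of the three is the largest, and the third exceeds the second only for $p=5$; they are never equal. This gives the three cases of the theorem. \qed

\appendix
\section{Hypergeometric formulas}
The formulas below are classical; see \cite[\S7.1 and Appendix A]{DGMS} and \cite[\S2]{MS}.

\medskip\noindent\textbf{Elliptic fixed-points.} The normalized coordinate is a power of a ratio of solutions of Gauss' equation:
\begin{equation}\label{tx}
t=x\,(F_+/F_-)^{m_1},\qquad
\begin{aligned}
F_-&=F(\tilde a,\tilde b,\tilde c;-x)=\sum A_n(-x)^n,\\
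F_+&=F(\tilde a+v_1,\tilde b+v_1,2-\tilde c;-x)=(1+x)^{v_2}\sum B_n(-x)^n .
\end{aligned}
\end{equation}
The last equality is Euler's transformation. The Wronskian of the two solutions gives
\begin{equation}\label{wr}
x\frac d{dx}\log t=\frac{(1+x)^{v_2-1}}{F_+F_-}.
\end{equation}

\medskip\noindent\textbf{Cusps.} For any pair $\ba=(a,b)$, and with $\epsilon^2=0$, define $F_\ba=F(a,b,1;z)$ and $f_\ba$ by
$$\cF_\ba(z,\epsilon)=\sum_{n\ge0}\frac{(a+\epsilon)_n(b+\epsilon)_n}{(1+\epsilon)_n^2}\,z^n=F_\ba(z)\big(1+\epsilon f_\ba(z)\big).$$
Then $F_\ba$ and $F_\ba\cdot(\log z+f_\ba)$ solve Gauss' equation. Their Wronskian gives
\begin{equation}\label{W}
W_\ba:=1+z\frac{df_\ba}{dz}=(1-z)^{-a-b}F_\ba^{-2}.
\end{equation}
For the pair of Section 4 and $z=1/J$, we have $q=z\exp f_\ba(z)$.

The \emph{symmetries} $\iota$ are the four maps generated by $(a,b)\mapsto(b,a)$ and $(a,b)\mapsto(1-a,1-b)$. They change the signs of $1-a-b$ and $a-b$ independently. By Euler's transformation they leave $W_\ba$, and hence $f_\ba$, unchanged. Finally,
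\begin{equation}\label{f12}
f_\ba=c_0z+(c_1+c_0^2/2)z^2+\cdots,
\end{equation}
where $c_0,c_1$ are given by \eqref{c01} with $v_1=1-a-b$ and $v_2=a-b$.

\end{document}
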